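\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\Sigma}
\newcommand{\G}{\Gamma}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\MCG}{MCG(\Sigma,\partial\Sigma)}
\newcommand{\tat}{t\^ete-\`a-t\^ete }
\newcommand{\Tat}{T\^ete-\`a-t\^ete }

\begin{document}
\title[T\^ete-\`a-t\^ete twists with lanes]{T\^ete-\`a-t\^ete twists with lanes and representation of all elements of the Mapping Class Group}
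\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\Tat graphs and their mixed versions describe mapping classes by walks on a metric spine, but they only produce pseudo-periodic classes. We replace the filtration of a mixed graph by a family of disjoint weighted curves, called lanes. We prove that a mapping class, of any Nielsen--Thurston type, is the twist of a positive \tat graph with lanes if and only if its fractional Dehn twist coefficients are positive. With signs, every class is obtained. This extends the realization theorems of A'Campo, Fern\'andez de Bobadilla, Pe Pereira and Portilla Cuadrado, and of Portilla Cuadrado and Sigur{\dh}sson, to the whole mapping class group. We also show that every class has a unique reduced system of lanes on any given rational spine.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One curve on an oriented surface is enough to specify a Dehn twist. A'Campo \cite{AC} found an equally short description of the monodromy of $x^a+y^b$, with a metric spine in place of the curve. Two walkers leave a point of the spine in opposite directions and keep to the right. The spine is a \tat graph if they always meet after a distance $\pi$, and their paths then define a mapping class, the \tat twist.

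Later work determined how far this idea reaches. Let $\Si$ be an oriented surface with boundary. Improving on Graf \cite{Gr}, A'Campo, Fern\'andez de Bobadilla, Pe Pereira and Portilla Cuadrado \cite{AFPP} proved that $\phi\in\MCG$ is a \tat twist exactly when it is freely periodic and its fractional Dehn twist coefficients are positive. They also introduced mixed \tat graphs, which carry a filtration by subgraphs, and realized with them the monodromies of plane branches. Portilla Cuadrado and Sigur{\dh}sson \cite{PS1} then showed that $\phi$ is a mixed twist exactly when some power of it is a product of right-handed Dehn twists about disjoint curves, including all the boundary components. Related graphs model arbitrary periodic maps \cite{Po} and the variation of plane curve singularities \cite{PS2}. All these realization results concern pseudo-periodic classes.

Here we reach every class. The boundaries of the thickened subgraphs of a filtration are disjoint curves running along the spine. We allow any family of such curves and call them \emph{lanes}. A walker who comes to a lane follows it for a prescribed distance, its weight, and we ask only that the two walkers meet. The structure is \emph{positive} if the lanes next to $\partial\Si$ have weight $\pi$ and the others have positive weights. Mixed graphs are a special case (Proposition~\ref{prop:old}). Our main result (Theorem~\ref{thm:positive}) is the characterization of \cite{AFPP} with the periodicity condition deleted: \emph{a class $\phi\in\MCG$ is the twist of a positive \tat graph with lanes if and only if all its fractional Dehn twist coefficients are positive.} Pseudo-Anosov pieces, and twisting of either sign along reducing curves, are allowed.

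If weights of both signs are admitted, \emph{every class is a \tat twist with lanes}, and the lanes can be adapted to the Nielsen--Thurston decomposition (Theorem~\ref{thm:real}). Periodic pieces then carry no lanes, and each twist coefficient is the weight of a lane divided by its length. One may instead fix the spine: \emph{on any rational metric spine, every class is given by a unique reduced system of lanes with rational weights} (Theorem~\ref{thm:normal}). Some enlargement of the class of graphs is forced by \cite{PS1}. Proposition~\ref{prop:many} shows that lanes coming from filtrations do not suffice, even with arbitrary real weights.

Several of our tools are borrowed. Sliding along a lane is the combinatorial Fenchel--Nielsen twist studied in \cite{ABC,Ba}, and Lemma~\ref{lem:glue} is a variant of the fact, proved in \cite{ABC}, that metric spines can be glued with a generic twist. For lanes of weight one, sliding is Luo's multiplication of curve systems \cite{Lu}, and Lemma~\ref{lem:shift} is a relative of his cancellation rule. Theorem~\ref{thm:normal} is modelled on Thurston's earthquake theorem \cite[Appendix]{Ke}. For periodic pieces we use Strebel differentials. We do not treat the relative graphs of \cite{AFPP}.

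Section~\ref{sec:spines} fixes the notation for spines, and Section~\ref{sec:lanes} introduces lanes and their twists. Section~\ref{sec:coef} collects what we need about twist coefficients. Section~\ref{sec:given} deals with a fixed spine. In Section~\ref{sec:all} we treat periodic and pseudo-Anosov pieces, glue them, and prove the realization theorems.

\section{Spines, thickenings and crossing arcs}\label{sec:spines}

Throughout, $\Si$ is a compact connected oriented surface of genus $g$ with $r\geq1$ boundary components and $\chi(\Si)<0$. The group $\MCG$ consists of the homeomorphisms fixing $\partial\Si$ pointwise, up to isotopy relative to $\partial\Si$. An isotopy is \emph{free} if it may move the boundary. Homotopies of arcs fix the endpoints, and an arc is \emph{essential} if it is not homotopic into $\partial\Si$.

A \emph{metric spine} is a finite graph $\G$ with positive edge lengths and no univalent vertices, together with a presentation of $\Si$ as its thickening. Thus $\Si$ is made of a rectangle $e\times[-1,1]$ for each edge $e$ and a $2k$-gon for each vertex of valency $k$. Every second side of a polygon is a \emph{gate}, glued to an end of a rectangle. The remaining sides of the polygons and the \emph{long sides} $e\times\{\pm1\}$ form $\partial\Si$.

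We measure paths after retracting them to $\G$, so polygons contribute no length. The length of a closed curve $c$ is written $L_c$. The spine is \emph{rational} if its edge lengths are. We subdivide edges whenever convenient.

\begin{notation}
Let $x=(p,\pm1)$ be an interior point of a long side. We write $a_x$ for the arc $\{p\}\times[-1,1]$ starting at $x$, and $\bar x$ for its other end. As in \cite{Gr}, these arcs are called \emph{crossing arcs}. They are essential.
\end{notation}

A \emph{filling family} is a finite family of disjoint essential arcs that cut $\Si$ into discs. Parallel arcs are allowed. A filling family with a positive number on each arc is dual to a metric spine.

\begin{lemma}\label{lem:ends}
Let $A$ be a filling family, and let $B$ be a family of disjoint properly embedded arcs joining the same pairs of points as $A$. There is a unique $\phi\in\MCG$ that takes each arc of $A$ to the corresponding arc of $B$ up to homotopy. Moreover $B$ is filling.
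\end{lemma}

\begin{proof}
The identity of $\partial\Si$ extends to a homeomorphism between regular neighbourhoods of $\partial\Si\cup A$ and $\partial\Si\cup B$. Say the complement of the first consists of $m$ discs. Then the complement of the second has Euler characteristic $m$, has $m$ boundary circles and has no closed component. So it also consists of $m$ discs, and the homeomorphism extends over them. Uniqueness is the Alexander method \cite[\S2.3]{FM}.
\end{proof}

\section{\Tat graphs with lanes}\label{sec:lanes}

\begin{definition}[Lanes]
A \emph{lane} on $\G$ is a simple closed curve in the interior of $\Si$ made of segments $e\times\{t\}$ and of arcs that join two different gates of a polygon. So it retracts to a closed walk in $\G$ without backtracking.

A \emph{system of lanes} is a finite family of disjoint lanes $c$ with real \emph{weights} $\delta_c$. For each component $C$ of $\partial\Si$ it includes a \emph{boundary lane}, which bounds with $C$ an annulus free of other lanes. Its weight, possibly zero, is written $\delta_C$. The other lanes are \emph{inner}.
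\end{definition}

\begin{definition}[Route]
The \emph{route} from $x\in\partial\Si$ starts along $a_x$. Whenever it comes to a lane $c$, it turns right and follows $c$ for a distance $\delta_c$. If $\delta_c<0$, it turns left and travels $|\delta_c|$. It then leaves $c$ on the far side, along the crossing arc at that point. The route ends if it reaches $\partial\Si$.
\end{definition}

The rule breaks down when a slide stops in a polygon, which happens for countably many $x$ only. It is reversible: a route read backwards obeys the same rule.

\begin{definition}[\Tat property]
A metric spine with a system of lanes is a \emph{\tat graph with lanes} if, for almost every $x$, the route from $x$ ends at $\bar x$. It is \emph{positive} if every $\delta_C$ equals $\pi$ and all inner weights are positive. It is \emph{signed} if every $\delta_C$ lies in $\{\pi,0,-\pi\}$.
\end{definition}

By reversibility, the property says that the walkers from $x$ and $\bar x$ follow one path in opposite directions, and so meet face to face.

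\begin{lemma}[Lemma and Definition]
Given a \tat graph with lanes, there is a unique $\phi\in\MCG$ such that $\phi(a_x)$ is homotopic to the route from $x$ for almost every $x$. We call $\phi$ its \emph{twist}.
\end{lemma}

\begin{proof}
Choose finitely many crossing arcs $a_x$, at least one for each edge, such that the route from $x$ ends at $\bar x$. By reversibility, these routes use no piece of a crossing arc twice. All their slides along a lane $c$ have the same length, so they can be drawn as disjoint spirals in a thin annulus around $c$. The routes become disjoint embedded arcs, and Lemma~\ref{lem:ends} gives $\phi$. By the uniqueness in that lemma, enlarging the family of arcs does not change $\phi$.
\end{proof}

\begin{remark}\label{rem:merge}
The twist is unchanged if we multiply all lengths and weights by a positive constant, or erase an inner lane of weight zero. Suppose that two lanes bound an annulus free of other lanes. Crossing arcs traverse it from side to side, because lanes do not backtrack. So we may merge the two lanes and add their weights, or split a lane in the same way, without changing the homotopy classes of the routes.
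\end{remark}

We recall the mixed graphs of \cite[\S7]{AFPP}. One has subgraphs $\G=\G^0\supset\dots\supset\G^d$ without univalent vertices, and locally constant functions $\delta_i\geq0$ on $\G^i$, with $\delta_0>0$. The depth of $p$ is the largest $i$ with $p\in\G^i$. A mixed safe walk from $p$ keeps to the right in $\G^0$ for a distance $\delta_0$, then in $\G^1$ for a distance $\delta_1$, and so on. It stops after the step given by the depth of $p$, or earlier if a step ends outside the next subgraph. One requires that (I) the two walks from $p$ end at the same point, and (II) this point has the same depth as $p$. Pure \tat graphs are the case $d=0$.

\begin{proposition}\label{prop:old}
Every mixed \tat twist is the twist of a positive \tat graph with lanes, in which each lane passes at most twice over each edge.
\end{proposition}

\begin{proof}
Rescale so that $\delta_0=\pi$. Take as lanes the boundary circles of nested regular neighbourhoods of the $\G^i$, with weights $\delta_i$. A crossing arc at a point of depth $k$ meets the levels $0,\dots,k$, then $\G$, then the levels $k,\dots,0$. So a route slides along the levels $0,1,\dots$ until it stops over a point outside the next subgraph, and there it reaches $\G$. By (II), this part of the route projects to a mixed safe walk. By (I), the routes from $x$ and $\bar x$ reach the same point of $\G$, and by reversibility they come from opposite sides. Hence the route from $x$ ends at $\bar x$. The mixed twist drags the two halves of $a_x$ along the two mixed safe walks, so it is our twist. Finally, erase the lanes of weight zero.
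\end{proof}

\section{Twist coefficients and homeomorphisms up to isotopy}\label{sec:coef}

\subsection{The order on arcs}

\begin{notation}
Let $\tC$ be a lift of a boundary component $C$ to the universal cover of $\Si$. We parametrize it by length, increasing to the right of someone who enters $\Si$. Let $E_C$ be the set of the other boundary lines, ordered from left to right as seen from $\tC$. If $b$ is an essential arc starting on $\tC$, we write $[b]\in E_C$ for the line on which it ends. Two arcs of $\Si$ with the same initial point are compared by lifting them from the same point.
\end{notation}

Let $T$ be the deck transformation that acts on $\tC$ by $x\mapsto x+L_C$. Its orbits in $E_C$ are increasing and unbounded in both directions. The function $x\mapsto[a_x]$ is non-decreasing and constant on long sides.

A class $\phi\in\MCG$ acts on $E_C$ through its lift fixing $\tC$ pointwise. This action preserves the order and commutes with $T$. The \emph{fractional Dehn twist coefficient} \cite{HKM} is its translation number \cite[Theorem~4.16]{IK}: for any $w\in E_C$,
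\[
\tau_C(\phi)=\lim_{n\to\infty}\tfrac1n\max\{k: T^kw\leq\phi^nw\}.
\]
It equals $1$ for the right-handed Dehn twist about $C$. For freely periodic classes it is the coefficient used in \cite{AFPP}.

\begin{definition}
The \emph{advance} $d_C(\phi,\G)$ is the largest $d\in\R$ such that $\phi[a_x]\geq[a_{x+d}]$ for almost every $x\in\tC$.
\end{definition}

\begin{lemma}\label{lem:advance}
For a fixed embedded graph, $d_C(\phi,\G)$ is the minimum of finitely many integral linear forms in the edge lengths. It satisfies $d_C(\phi,\G)\leq\tau_C(\phi)L_C$.
\end{lemma}

\begin{proof}
Given a long side $s\subset\tC$ and $x\in s$, let $s^*$ be the last long side whose points $y$ satisfy $[a_y]\leq\phi[a_x]$. The condition on $d$ says that, for each $s$, it is at most the signed distance from the right end of $s$ to the right end of $s^*$. There are finitely many $s$ modulo $T$, and this gives the first claim. For the second, iterate the condition to get $\phi^n[a_x]\geq[a_{x+nd}]\geq T^{\lfloor nd/L_C\rfloor}[a_x]$.
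\end{proof}

\begin{lemma}\label{lem:route}
Assume that all inner weights are positive. If the route from $x\in\tC$ ends on a line $w\in E_C$, then $w\geq[a_{x+\delta_C}]$. In particular, if the \tat property holds and $\phi$ is the twist, then
\[
\delta_C\leq d_C(\phi,\G)\leq\tau_C(\phi)L_C .
\]
\end{lemma}

\begin{proof}
After the first slide the walker is on $a_{x+\delta_C}$. When he next meets a boundary lane, he exits through the adjacent boundary line. In between he turns right onto lanes and left off them. A left turn followed by a right turn inside a rectangle preserves his direction along the edge. So this middle part of the route projects to a path without backtracking in the tree covering $\G$. That path is constant or starts to the right of $a_{x+\delta_C}$, and in the second case it stays on that side.
\end{proof}

The order on $E_C$ ignores the position of an endpoint within its line. The next lemma shows that this loses nothing for whole families.

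\begin{lemma}\label{lem:fine}
Let $A$ and $B$ be filling families with the same set $X$ of endpoints, and let $a_x$, $b_x$ be their arcs starting at $x$. Suppose that $[b_x]\geq[a_x]$ for all $x\in X$. Then, in the universal cover, each $b_x$ either has the same endpoints as $a_x$ or ends on the right side of $a_x$.
\end{lemma}

\begin{proof}
Suppose that $b_x$ ends on the left side of $a_x$. By hypothesis both arcs end on the same line $w$. Draw the initial line $\tC$ to the south and $w$ to the north. The end $y$ of $b_x$ is west of $a_x$, so the whole arc $a_y$ is west of $a_x$. Seen from $w$, west is right, so $[a_y]\geq\tC=[b_y]$. The hypothesis forces equality, and $a_y$ ends at a point $x_1\in\tC$ west of $x$.

The arc $b_{x_1}$ lies west of $b_x$, and $[b_{x_1}]\geq[a_{x_1}]=w$. Hence $b_{x_1}$ ends on $w$, west of $y$. So $x_1$ has the same property as $x$. Repeating, we find infinitely many lifts of arcs of $A$ that join $\tC$ to $w$. Two of them differ by a non-trivial power of $T$, which then fixes $w$. This is impossible.
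\end{proof}

\subsection{The Nielsen--Thurston decomposition}

\begin{notation}\label{not:NT}
Let $\phi\in\MCG$. By \cite[Corollary~13.3]{FM} there is a family $\calR$ of disjoint, pairwise non-isotopic, essential, non-peripheral curves with the following property. Remove from $\Si$ a collar of each boundary component and an \emph{inner annulus} around each $c\in\calR$, and call the remaining compact surface $\Si'$. Then $\phi$ has a representative preserving $\Si'$, whose restriction is freely isotopic to a map $f$ that is periodic or pseudo-Anosov on each orbit of components. These components are the \emph{pieces} of $\phi$.
\end{notation}

Take $m>0$ and a representative of $\phi^m$ that is the identity on $\partial\Si'$. On each removed annulus $N$ it is a power $t_N$ of the right-handed Dehn twist. Put
\begin{equation}\label{eq:tau}
\tau_N=\frac1m\Big(t_N+\sum_{K\subset N\cap\Si'}\tau_K(\phi^m|_{\Si'})\Big),
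\end{equation}
where $K$ runs over one or two circles. This rational number is independent of the choices and constant on orbits of annuli. For the collar of $C$ it is $\tau_C(\phi)$. For the annulus around $c\in\calR$ we write $\tau_c(\phi)$. When $\phi$ is pseudo-periodic, $\tau_c(\phi)$ is a negative multiple of the screw number of \cite{AFPP}.

\section{\Tat twists on a given spine}\label{sec:given}

A system of lanes is \emph{reduced} if its inner weights are positive and no two of its lanes are isotopic. It then has at most $3g-3+r$ inner lanes.

\begin{theorem}\label{thm:normal}
Let $\G$ be a rational metric spine and let $\phi\in\MCG$. Up to isotopy through lanes, there is a unique reduced system of lanes on $\G$ with rational weights which has the \tat property and has twist $\phi$. Its boundary weights are $\delta_C=d_C(\phi,\G)$. If the edge lengths are integers, so are all the weights.
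\end{theorem}

The proof rests on a reconnection of strands.

\begin{lemma}\label{lem:shift}
Let all the edges of $\G$ have length $1$. Let $A$ be the family of crossing arcs at their midpoints, and $X$ its set of endpoints. Let $B$ be a filling family with set of endpoints $X$, such that $[b_x]\geq[a_x]$ for all $x\in X$. Then there is a family of disjoint lanes of weight $1$ whose route from each $x\in X$ is homotopic to $b_x$. It is unique up to isotopy through lanes.
\end{lemma}

\begin{proof}
The family $A$ cuts $\Si$ into discs. Call \emph{chord} an arc in one of these discs that joins two different sides coming from $A$, endpoints of the sides included. Families of lanes are the same as families of disjoint closed curves made of chords. Such a family is determined by the number of chords joining each pair of sides. A path made of chords follows a reduced path in the tree covering $\G$. So a closed one is not null-homotopic, and the homotopy class of an arc made of chords determines the pairs of sides that its chords join.

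Let $\lambda$ be a family of lanes of weight $1$. Draw an arc $a\in A$ from $x$ in the south to $\bar x$ in the north. If $a$ misses $\lambda$, it is itself a route. Otherwise number from south to north the ends of chords $u_1,\dots,u_n$ on its west side and $v_1,\dots,v_n$ on its east side. The lanes join $u_i$ to $v_i$. By the turning rule, the routes make instead the connections
\begin{equation}\label{eq:shift}
x\leftrightarrow v_1,\qquad u_i\leftrightarrow v_{i+1}\quad(1\leq i<n),\qquad u_n\leftrightarrow\bar x .
\end{equation}
So reconnecting the chords of $\lambda$ by \eqref{eq:shift} produces the routes that are not arcs of $A$, and possibly some closed curves.

If the routes are homotopic to the arcs of $B$, they fill by Lemma~\ref{lem:ends}, so there are no closed curves. The chords of $\lambda$ are then determined by $B$. This proves uniqueness.

For existence, choose a hyperbolic metric in which $\partial\Si$ and $A$ are geodesic, and make $B$ geodesic. Two distinct geodesics of the universal cover meet at most once. Hence each arc of $B$ either belongs to $A$ or is made of chords. By Lemma~\ref{lem:fine}, in the second case it leaves each of its endpoints $x$ on the right side of $a_x$.

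An arc of $A\cap B$ meets no chord. If $a\in A\setminus B$ is crossed $n-1$ times by $B$, there are $n$ ends of chords on each side of $a$, and they are connected as in \eqref{eq:shift}. Join $u_i$ to $v_i$ instead. The result is a family of lanes whose routes are the arcs of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Rescale and subdivide so that all edges have length $1$, and take $A$ and $X$ as in the lemma. Given integers $\delta=(\delta_C)$, let $B_\delta$ be the family obtained from $\phi(A)$ by dragging the endpoints on each $C$ a distance $\delta_C$ to the right. It is a filling family with endpoints $X$, and its arcs satisfy $[b_{x+\delta_C}]=\phi[a_x]$.

Consider boundary lanes of weights $\delta$ together with a family $\lambda$ of inner lanes of weight $1$. Routes from points of one long side are parallel. So this system has the \tat property and twist $\phi$ if and only if the routes of $\lambda$ alone from $X$ are homotopic to the arcs of $B_\delta$.

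Take $\delta_C=d_C(\phi,\G)$, which is an integer by Lemma~\ref{lem:advance}. Then $[b_y]\geq[a_y]$ for all $y\in X$, and Lemma~\ref{lem:shift} provides $\lambda$. No lane of $\lambda$ is parallel to a boundary component $C$. Otherwise merging would raise $\delta_C$ above $d_C(\phi,\G)$, against Lemma~\ref{lem:route}. Merging the isotopic lanes of $\lambda$ now gives a reduced system.

Consider a second reduced system for $\phi$, with boundary weights $\delta'$. After a further rescaling and subdivision, its weights are integers. Lemma~\ref{lem:route} gives $\delta'_C\leq\delta_C$. So both systems can be split into boundary lanes of weights $\delta'$ and inner lanes of weight $1$. The two inner families have routes $B_{\delta'}$, and they agree by Lemma~\ref{lem:shift}. Merging again shows that the two systems agree.
\end{proof}

Recall from \cite{HKM} that $\phi$ is \emph{right-veering} if it moves every arc weakly to the right at its initial point.

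\begin{corollary}
A class is right-veering if and only if its reduced system on every rational spine has non-negative boundary weights.
\end{corollary}

\begin{proof}
The condition says that $\phi[a_x]\geq[a_x]$ for all crossing arcs of all rational spines. Every essential embedded arc belongs to a filling family, so Lemma~\ref{lem:fine} gives the equivalence.
\end{proof}

\section{\Tat twists and arbitrary mapping classes}\label{sec:all}

Theorem~\ref{thm:normal} gives no control of the boundary weights. To obtain it we now fit the spine to the mapping class.

\subsection{Periodic and pseudo-Anosov homeomorphisms}

We keep Notation~\ref{not:NT}. A spine of $\Si'$ means a spine of each component.

\begin{proposition}\label{prop:pieces}
Prescribe positive rational lengths $L_K$ for the circles $K\subset\partial\Si'$, constant on $f$-orbits. There are a metric spine $\G'$ of $\Si'$ with these boundary lengths, whose edges all have the same rational length, and a homeomorphism $\psi$ freely isotopic to $f$, such that:
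\begin{enumerate}[(i)]
\item $\psi$ maps long sides isometrically onto long sides;
\item $[\psi(a_x)]\geq[a_{\psi(x)}]$ for all $x$, and $\psi(a_x)=a_{\psi(x)}$ in the periodic pieces;
\item some power $\psi^m$ is the identity on $\partial\Si'$ and has $\tau_K(\psi^m)=0$ for all $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may treat one orbit of pieces at a time. Collapse its boundary circles to marked points, obtaining a closed surface $S$. We use twice that a rational linear system with a positive real solution has a positive rational solution.

\smallskip
\noindent\emph{The periodic case.}
Give $S$ an $f$-invariant conformal structure. By Strebel's theorem \cite[Theorem~23.5]{St}, there is a unique quadratic differential with double poles at the marked points, holomorphic elsewhere, whose critical graph has as complement discs around these points, foliated by closed trajectories of lengths $L_K$. The critical graph is a metric spine. By uniqueness, $f$ acts on it by isometries.

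Replace the edge lengths by positive rational ones that are constant on orbits and give the same $L_K$. Then subdivide into equal edges. Let $\psi$ be the finite order automorphism that $f$ induces on the rectangles and polygons. It satisfies (i)--(iii).

\smallskip
\noindent\emph{The pseudo-Anosov case.}
Now $S$ has a half-translation structure in which $f$ is affine, with derivative $\pm\operatorname{diag}(\Lambda,\Lambda^{-1})$ and $\Lambda>1$. If the orbit has several components, we distribute the dilatation of the first return map evenly among them. The marked point $z_K$ has cone angle $k_K\pi$ with $k_K\geq1$, and we count it as singular.

Let $\widehat S$ be the metric completion of the universal cover of a component minus its marked points. It is a CAT(0) space; see \cite[\S2]{MT}. Its added points correspond to the boundary lines of the universal cover of the piece.

\emph{Step 1: the spine.} Choose a direction $\theta\in(0,\pi/2)$ with no saddle connection. The foliation in this direction is minimal on each component \cite[\S11]{St}. For small $\epsilon>0$, slit $S$ along the star formed by the $k_K$ horizontal segments of length $\epsilon L_K/2k_K$ issuing from $z_K$, for every $K$. We identify the slit surface with the given orbit of pieces. The tips of the star divide $K$ into $k_K$ horizontal intervals of length $\epsilon L_K/k_K$, which we call \emph{sectors}.

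By minimality, the leaves of direction $\theta$ issuing from the tips and the singular points cut the slit surface into finitely many parallelograms. Each horizontal side lies in one sector. The other sides form a graph without cycles, since a cycle would be a closed leaf or contain a saddle connection. So the middle leaves of the parallelograms cut the surface into discs. These leaves are essential, because they lift to geodesics of $\widehat S$ and the lifted stars are convex. They form a filling family, and we let $\G'$ be the dual spine.

The horizontal widths divided by $\epsilon$ are positive edge lengths for which every sector of $K$ has length $L_K/k_K$. Replace them by rational lengths with the same property, and subdivide into equal edges.

\emph{Step 2: the map $\psi$.} A small ball around an added point $z\in\widehat S$ is a union of half-discs $H_j$, $j\in\Z$, bounded by horizontal radii. They correspond to the lifted sectors $I_j$. A lift $\tilde f$ sends the half-discs at $z$, in order, to those at $\tilde f(z)$; write $H_j\mapsto H'_j$.

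A free isotopy can produce any boundary behaviour that preserves order and is compatible with the deck group. So we can choose $\psi$ whose corresponding lift takes $I_j$ onto $I'_j$. These two sectors have the same number of long sides. We take $\psi$ linear on each long side and on each boundary side of a polygon. This gives (i).

Let $f^m$ fix all the horizontal directions at all the marked points. Then $\psi^m$ is the identity on the boundary. Its lift fixing the line at $z$ corresponds to the lift of $f^m$ that preserves the directions of each $H_j$. For another added point $w$, let $\alpha(w)$ be the direction at $z$ of the geodesic from $z$ to $w$. Geodesics from $z$ with different directions do not meet again. Therefore
\begin{equation}\label{eq:angle}
\alpha(w)\text{ is clockwise from }\alpha(w')\quad\Longrightarrow\quad w>w'.
\end{equation}
Affine maps preserve geodesics, so $\alpha$ is bounded along every orbit of this lift of $f^m$. The translation number is thus zero, which is (iii).

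\emph{Step 3: the inequality.} Let $a$ be a lifted middle leaf that starts on $I_j$ and ends on the star of $w$. Its endpoints are within $O(\epsilon)$ of $z$ and $w$. By convexity of the distance in a CAT(0) space, $a$ stays within $O(\epsilon)$ of the geodesic from $z$ to $w$. In a ball around $z$ of radius independent of $\epsilon$, the leaf $a$ is parallel to the radius of direction $\theta$ in $H_j$, and within $O(\epsilon)$ of it. Hence $\alpha(w)$ is a direction $\theta+O(\epsilon)$ of $H_j$, with constants that do not depend on $a$.

The map $\tilde f$ sends the direction $\theta$ of $H_j$ to the direction $\theta'$ of $H'_j$, where $\tan\theta'=\Lambda^{-2}\tan\theta$. So $\theta'$ is strictly clockwise from $\theta$. Take $\epsilon$ small compared with $\theta-\theta'$. Then \eqref{eq:angle} gives $[\psi(a)]>[a']$ for every crossing arc $a$ from $I_j$ and every crossing arc $a'$ from $I'_j$. This statement does not involve the edge lengths, and it implies (ii).
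\end{proof}

\subsection{Gluings}

Let $\G'$ be a spine of $\Si'$ for which the two circles of each inner annulus have equal lengths. We use a product structure on each collar to copy long sides and lengths to $\partial\Si$.

A \emph{ruling} of a removed annulus $N$ is an isometry between the two boundary lines of its universal cover, with polygon sides collapsed, that commutes with the deck group. It specifies a way of crossing $N$ from each boundary point. Given a ruling $\mu$ and $t\in\R$, the ruling $\mu+t$ crosses in the same way but slides a distance $t$ to the right along the core. This does not depend on the side from which we enter. Any two rulings of $N$ differ by a unique $t$.

If every annulus has a ruling, the crossing arcs of $\G'$ can be continued across the annuli. We call the resulting paths \emph{leaves}.

\begin{lemma}\label{lem:glue}
Let the edges of $\G'$ have length $1$, and choose rulings that match long sides with long sides. Add the same irrational number $\xi$ to the rulings of all inner annuli. Then the leaves, apart from finitely many, are the crossing arcs of a metric spine $\G$ of $\Si$. The cores of the annuli and the lanes of $\G'$ are lanes of $\G$, with the same length measure.
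\end{lemma}

\begin{proof}
Let $Y$ be $\partial\Si'$ with the polygon sides collapsed to points, which we call integer points. Let $h:Y\to\R/\Z$ be the length coordinate that vanishes at these points and increases to the right of someone entering $\Si'$. The involution $x\mapsto\bar x$ changes $h$ to $-h$. Crossing an inner annulus changes $h$ to $\xi-h$.

Only finitely many leaves from $\partial\Si$ run into an integer point, and between them the leaves stay parallel. Each of the resulting bands returns to $\partial\Si$, for otherwise it would enter $\Si'$ through infinitely many disjoint intervals of $Y$ of equal length. Let $U\subset Y$ be the closure of the trace of these bands. It is a finite union of intervals and it contains the circles adjacent to the collars.

The frontier $Z$ of $U$ is finite. It is invariant under crossing inner annuli, and under $x\mapsto\bar x$ at non-integer points. So the finite set $h(Z)$ is invariant under $h\mapsto-h$ and $h\mapsto\xi-h$, hence under translation by $\xi$. Therefore $Z$ is empty and $U$ is a union of circles. As $\Si$ is connected, $U=Y$.

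Subdivide $\G'$ at the borders of the bands. The complement of the bands then consists of polygons of $\G'$, joined to each other or to $\partial\Si$ by quadrilaterals in the annuli. Crossing a polygon changes $h$ to $-h$. So a cycle through $n\geq1$ quadrilaterals would give $n\xi\in\Z$. Thus each complementary region is a thickened finite tree, hence a disc, and every branch of the tree leads to $\partial\Si$.

Take the bands as rectangles, their widths as edge lengths, and these discs as polygons. Each disc reaches $\partial\Si$ at least twice, so there are no univalent vertices. When a core or a lane of $\G'$ crosses a disc, it has a branch of the tree on each side. So it joins two different gates.
\end{proof}

\subsection{The realization theorems}

\begin{theorem}\label{thm:real}
Let $\phi\in\MCG$, and let $\calR$ be as in Notation~\ref{not:NT}. Prescribe positive rational numbers $L_C$ for $C\subset\partial\Si$ and $L_c$ for $c\in\calR$, constant on $\phi$-orbits. Then $\phi$ is the twist of a \tat graph whose lanes are pairwise non-isotopic and consist of:
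\begin{enumerate}[(i)]
\item the boundary lanes, with lengths $L_C$ and weights $\tau_C(\phi)L_C$;
\item the curves $c\in\calR$, with lengths $L_c$ and weights $\tau_c(\phi)L_c$;
\item lanes of positive weight inside the pseudo-Anosov pieces.
\end{enumerate}
In particular, every element of $\MCG$ is the twist of a signed \tat graph with at most $3g-3+r$ inner lanes.
\end{theorem}

\begin{theorem}\label{thm:positive}
A class $\phi\in\MCG$ is the twist of a positive \tat graph with lanes if and only if $\tau_C(\phi)>0$ for every boundary component $C$. Moreover, for every $\phi\in\MCG$,
\begin{equation}\label{eq:sup}
\tau_C(\phi)=\sup_\G\frac{d_C(\phi,\G)}{L_C},
\end{equation}
where $\G$ runs over the rational metric spines. One sequence of spines approaches the supremum for all $C$ at once.
\end{theorem}

\begin{remark}
For freely periodic $\phi$ we take $\calR=\emptyset$. Then Theorem~\ref{thm:real} gives no inner lanes, and it reduces to the realization of $\phi$ by a signed \tat graph in \cite[\S5]{AFPP}. For pseudo-periodic $\phi$ the only inner lanes are the reducing curves. The conditions on the dual graph in \cite[\S7]{AFPP}, and on the signs there and in \cite{PS1}, are not needed, but we do not claim that these lanes come from a filtration. The use of negative weights for screw numbers of the opposite sign is suggested in a remark of \cite[\S7]{AFPP}. Theorem~\ref{thm:positive} shows that, with lanes, negative weights can be avoided whenever all $\tau_C(\phi)$ are positive.
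\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Give each circle of $\partial\Si'$ the length $L_N$ prescribed for the adjacent annulus $N$. Take $\G'$, $\psi$ and $m$ from Proposition~\ref{prop:pieces}. Extending a free isotopy of $\Si'$ into the annuli, we represent $\phi$ by a homeomorphism that equals $\psi$ on $\Si'$ and the identity on $\partial\Si$. By part (i) of the proposition it acts on rulings, and $\phi(\mu+t)=\phi(\mu)+t$. By part (iii) and \eqref{eq:tau}, $\phi^m$ restricts on $N$ to the power $m\tau_N$ of the right-handed twist. So $\phi^m(\mu)=\mu+m\tau_NL_N$ for every ruling $\mu$ of $N$.

Let $N,\phi N,\dots,\phi^{k-1}N$ be an orbit of annuli. Choose a ruling $\mu_N$ that matches long sides; in a collar, take the product ruling. Since $k$ divides $m$, we have $\phi^k(\mu_N)=\mu_N+k\tau_NL_N$. Put $\mu_{\phi^iN}=\phi^i(\mu_N)-i\tau_NL_N$ for $0<i<k$. Then every annulus satisfies
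\begin{equation}\label{eq:ruling}
\phi(\mu_N)=\mu_{\phi N}+\tau_NL_N .
\end{equation}
The shifts are rational, so after a further subdivision into equal edges all these rulings match long sides. Rescale for the moment so that the edges have length $1$. Add the same irrational number to the rulings of the inner annuli. This preserves \eqref{eq:ruling}, and Lemma~\ref{lem:glue} gives a metric spine $\G$ of $\Si$.

By part (ii) of the proposition, Lemma~\ref{lem:shift} applies in each piece to the image under $\psi$ of the midpoint arcs. It gives a family $\lambda$ of lanes of weight $1$ on $\G'$ whose route from $\psi(x)$ is homotopic to $\psi(a_x)$. This family is empty in the periodic pieces.

No lane of $\lambda$ is parallel to a circle $K\subset\partial\Si'$. Otherwise Lemma~\ref{lem:route} would give $[\psi(a_x)]\geq[a_{\psi(x)+1}]$ whenever $\psi(x)\in K$. Together with (ii), this gives $\psi^m[a_x]\geq[a_{x+1}]$ on $K$. Then $\tau_K(\psi^m)>0$ by Lemma~\ref{lem:advance}, against (iii).

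Take as lanes on $\G$ the family $\lambda$ and the cores of the annuli $N$, the latter with weights $\tau_NL_N$. A crossing arc $a_x$ of $\G$ alternates between crossings of annuli and crossing arcs of $\G'$. By \eqref{eq:ruling}, $\phi$ maps each part of the first kind to a crossing that slides along the core by its weight. It maps each part of the second kind to a route of $\lambda$. So $\phi(a_x)$ is homotopic, part by part, to the route from $x$, and this route ends at $\phi(\bar x)=\bar x$. The \tat property holds and the twist is $\phi$. It remains to merge the isotopic lanes of $\lambda$ and undo the rescaling.

For the last assertion, take $L_C=1/|\tau_C(\phi)|$ whenever $\tau_C(\phi)\neq0$, and multiply all lengths and weights by $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We write $\tau_C$ for $\tau_C(\phi)$ and start with \eqref{eq:sup}. By Lemma~\ref{lem:advance} the supremum is at most $\tau_C$. Take the spine $\G$ of the previous proof with $L_C=1$ for all $C$ and $L_c=\eta$ for all $c\in\calR$, where $\eta$ is a small rational number. Put $n=|\calR|+1$.

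Call $y\in\tC$ \emph{good} if $a_y$ and $a_{y+\tau_C}$ both miss the inner annuli. By \eqref{eq:ruling}, the lift of $\phi$ fixing $\tC$ translates the inner line of the collar by $\tau_C$. So Proposition~\ref{prop:pieces}(ii) gives $\phi[a_y]\geq[a_{y+\tau_C}]$ for good $y$.

The points of $\partial\Si$ whose crossing arcs meet an inner annulus have total length at most $2n\eta$. So the points that are not good have length at most $4n\eta$ per period. If $5n\eta<1$, every interval $[x-5n\eta,x]$ contains a good point $y$. By monotonicity,
\[
\phi[a_x]\geq\phi[a_y]\geq[a_{y+\tau_C}]\geq[a_{x+\tau_C-5n\eta}].
\]
Thus $d_C(\phi,\G)/L_C\geq\tau_C-5n\eta$ for all $C$. By Lemma~\ref{lem:advance}, these quotients depend continuously on the edge lengths. So we can make the lengths rational at an arbitrarily small cost. Letting $\eta\to0$ proves \eqref{eq:sup}, simultaneously for all $C$.

If $\phi$ is the twist of a positive graph, Lemma~\ref{lem:route} gives $\tau_C\geq\pi/L_C>0$. Conversely, assume that all $\tau_C$ are positive. We have just found a rational spine with $d_C(\phi,\G)>0$ for all $C$. Theorem~\ref{thm:normal} represents $\phi$ on it by lanes whose weights are all positive. Rescale until every boundary weight exceeds $\pi$. Then split each boundary lane into a boundary lane of weight $\pi$ and a parallel inner lane.
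\end{proof}

The number of lanes is bounded in terms of $\Si$. The number of times that a lane passes over an edge cannot be. The case $n=2$ below covers all lanes that come from filtrations.

\begin{proposition}\label{prop:many}
Assume that $3g-3+r\geq2$. Let $\phi_0\in\MCG$ be pseudo-Anosov and let $n\geq1$. For all large $k$, the class $\phi=\phi_0^k$ is not the twist of any \tat graph in which each lane passes at most $n$ times over each edge, whatever the weights.
\end{proposition}

\begin{proof}
Suppose it is. If all lanes were peripheral, $\phi$ would permute the finitely many free isotopy classes of crossing arcs, which a pseudo-Anosov class cannot do. So there is a non-peripheral lane $c$.

Each point of $c$ is approached from a given side by at most one route, and this correspondence preserves length. Hence a route crosses $c$ at most $2L_c/\sum_CL_C\leq n$ times on average. So there is a crossing arc $a$ with geometric intersection numbers $i(a,c)\leq n$ and $i(\phi(a),c)\leq n$.

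A regular neighbourhood of $a\cup\partial\Si$ has an essential non-peripheral boundary curve $c'$. It satisfies $i(c',c)\leq2n$ and $i(\phi(c'),c)\leq2n$. By \cite{MM}, the distance in the curve graph is at most $2i+1$, and there is $\kappa>0$ such that $\phi_0^k$ moves every vertex by at least $\kappa k$. Thus $\kappa k\leq8n+2$.
\end{proof}

\begin{example}
Let $\Si$ be the torus with one boundary component $C$, and let $\G$ be the theta graph with edges of lengths $1,2,1$. Subdivide it into unit edges. Number the long sides by $\Z/8$ from left to right, so that the crossing arcs join the pairs
\[
\{0,4\},\quad\{1,6\},\quad\{2,5\},\quad\{3,7\}.
\]
Put a lane $c$ of weight $5$ on the cycle formed by the first three of these unit edges. It runs in front of $0,1,2$ on one side and of $4,5,6$ on the other. Since $5\equiv2\pmod 3$, the routes of $c$ alone join
\[
\{0,5\},\quad\{1,4\},\quad\{2,6\},\quad\{3,7\}.
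\]
A boundary lane subtracts $\delta_C$ from all labels. So the \tat property holds for $\delta_C=3$, and rescaling gives a positive graph.

Let $u$ and $v$ be the classes in $H_1(\Si,\partial\Si)$ of the crossing arcs from the sides $0$ and $3$. The arc from the side $1$ has class $u+v$, and $c$, oriented along $0,1,2$, has class $v$. Following the routes gives $\phi(u)=v$ and $\phi(v)=-u-3v$. The trace is $-3$, so $\phi$ is pseudo-Anosov. Splitting $c$ in two presents the example as a filtered graph $\G\supset\G^1$. There the walkers meet, but not always at the depth at which they started.
\end{example}

\end{document}
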